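\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rh}{\widehat{\rho}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The gap below the maximal resurgence]{The gap below the maximal resurgence for homogeneous ideals in polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harbourne, Kettinger and Zimmitti proved that the resurgence and the asymptotic
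resurgence $\rh$ of a homogeneous ideal reach their upper bound $h$ together or
not at all. We show that for $h\geq2$ neither does, for any homogeneous ideal over
any field, and we bound the gap. An ideal generated in degrees at most $d$ has
$\rh\leq h-1/(hd^2)$, and the exponent $2$ cannot be lowered. A zero-dimensional
subscheme of $\PP^N$ of Hilbert--Samuel multiplicity $e$ has
$\rh\leq N-(N-1)e^{-1/(N-1)}$, and this gap is optimal up to a factor $N/(N-1)$.
An effective form of Grifo's conjecture follows. Over $\CC$ we show that
Harbourne's containment fails for some finite set of points for every $N\geq 2$
and every exponent $r\geq2$, and we give a negative answer to a question of Harbourne
and Huneke. Finally, for fat points in $\PP^N$, the two resurgences reach their
lower bound together if $N\leq3$, but need not if $N\geq18$.
\end{abstract}

\maketitle

\section{Introduction}

This paper takes up the study, begun by Harbourne, Kettinger and Zimmitti in
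\cite{HKZ}, of the largest and smallest values of the resurgence.

Throughout, $\KK$ is a field, $R=\KK[\PP^N]=\KK[x_0,\ldots,x_N]$,
$M=(x_0,\ldots,x_N)$, and $I\subset R$ is a homogeneous ideal which is nontrivial
(neither $(0)$ nor $R$). Its symbolic powers are
$$I^{(m)}=R\cap\bigcap_{P\in\Ass(R/I)}I^mR_P.$$
Thus $f\in I^{(m)}$ if and only if $uf\in I^m$ for some nonzerodivisor $u$ on $R/I$.
Write $h=h_I$ for the smaller of $N$ and the largest height of an associated prime
of $I$. The theorem of \cite{ELS,HoHu} says that
\begin{equation}\label{ELSHH}
I^{(hr)}\subseteq I^r\quad\text{for all } r\geq1.
\end{equation}
The {\it resurgence} \cite{BH} and the {\it asymptotic resurgence} \cite{GHVT} are
$$\rho(I)=\sup\Big\{\frac mr: I^{(m)}\not\subseteq I^r\Big\},\qquad
\rh(I)=\sup\Big\{\frac mr: I^{(mt)}\not\subseteq I^{rt}\text{ for }t\gg0\Big\},$$
and they satisfy $1\leq\rh(I)\leq\rho(I)\leq h$. The basic examples are the ideals
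$I(Z)=\bigcap_i I(p_i)^{m_i}$ of {\it fat point schemes}
$Z=m_1p_1+\cdots+m_sp_s\subset\PP^N$, for which $h=N$.

By \cite[Theorem 2.3]{HKZ}, $\rh(I)=h$ holds if and only if $\rho(I)=h$. This leaves
open whether either equality can occur when $h\geq2$. Bisui, H\`a and Mahato
\cite[Theorem 1.2]{BHM} recently showed that neither occurs for radical ideals, even
in an arbitrary regular ring. Their theorem gives no bound for the gap. Our main
result, Theorem \ref{MT}, covers all homogeneous ideals and gives such a bound.
If $h\geq 2$ and $I$ is generated in degrees at most $d$, then
$$\rh(I)\leq h-\frac1{hd^2}\qquad\text{and}\qquad \rho(I)\leq h-\frac1{h(hN+1)d^2}.$$
If $I$ defines a zero-dimensional scheme of Hilbert--Samuel multiplicity $e$, then
$$\rh(I)\leq N-\frac{N-1}{e^{1/(N-1)}}.$$
Examples \ref{ExPts} and \ref{ExDeg} give ideals with $\rh(I)\geq N-N/e^{1/(N-1)}$
for every $N\geq 2$, and with $\rh(I)\geq 2-2/(d^2-d+1)$ for $h=2$. So the exponents
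of $e$ and $d$ are optimal. We do not determine the optimal constants.

At the other extreme, \cite[Theorem 2.4, Corollary 2.9]{HKZ} show that
$\rh(I(Z))=1$ implies $\rho(I(Z))=1$ if $Z$ is reduced or $N=2$. We prove this for
all fat point schemes in $\PP^3$ (Theorem \ref{MinT}), and show that it fails for
every $N\geq18$ (Example \ref{ExMin}).

We also apply Theorem \ref{MT} to Grifo's conjecture, obtaining
$I^{(hr-h+1)}\subseteq I^r$ for all $r$ beyond an explicit threshold
(Corollary \ref{Eff}). We show that no threshold depending only on $N$ exists, even
for reduced points over $\CC$ (Theorem \ref{Harb}), and we disprove a strengthening
of \eqref{ELSHH} which was suggested in \cite{HaHu} and left open in \cite{HKZ,BHM}
(Theorem \ref{HHT}). We end with examples and questions.

\subsection{Background}
We write $\overline{J}$ for the integral closure of an ideal $J$, and refer to
\cite{SH} for the following facts. A polynomial $f$ lies in $\overline{I^r}$ if and
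only if $v(f)\geq rv(I)$ for each Rees valuation $v$ of $I$; these valuations are
discrete. By the Brian\c con--Skoda Theorem, an ideal $J$ in a regular ring of
dimension at most $N+1$ satisfies
\begin{equation}\label{BS}
\overline{J^{r+N}}\subseteq J^r.
\end{equation}
We also use \cite[Corollary 4.14]{DFMS}, which says that
\begin{equation}\label{DFMSeq}
\rh(I)=\sup\Big\{\frac mr: I^{(m)}\not\subseteq\overline{I^r}\Big\}.
\end{equation}

If $I$ is the saturated ideal of a zero-dimensional subscheme of $\PP^N$, its
{\it Hilbert--Samuel multiplicity} is the positive integer $e(I)$ defined by
$$\deg I^{(k)}=e(I)\frac{k^N}{N!}+O(k^{N-1}).$$
It is the degree of the scheme if the scheme is a local complete intersection. For
fat points, $e(I(Z))=\sum_i m_i^N$.

For a point $Q\in\PP^N$ and a homogeneous ideal $J$, let $\alpha_Q(J)$ be the least
degree of a form in $J$ which does not vanish at $Q$. Restricting to the line in
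$\KK^{N+1}$ spanned by $Q$ shows that
\begin{equation}\label{alphaQ}
\alpha_Q(JJ')=\alpha_Q(J)+\alpha_Q(J').
\end{equation}

\section{Main results}

We bound the order of a symbolic power along an arc by translating the arc in several
directions and comparing leading exponents with a colength. As in
\cite[Sections 3 and 4]{BHM}, the Frobenius argument of \cite{HoHu} keeps the leading
exponents out of a box. The gap comes from combining this with a
B\'ezout bound for the colength.

Let $V=\KK[t]_{(t)}$, with valuation $\ord$, and let $A=V[y_1,\ldots,y_n]$.
For $0\neq H=\sum_b H_by^b\in A$, let $b$ be the lexicographically least exponent
with $H_b\neq0$, and put $\nu(H)=(\ord H_b,b)$. Then $\nu(HH')=\nu(H)+\nu(H')$.
In the next two lemmas $\KK$ is algebraically closed, all associated primes of $I$ have
height at most $h$, $L\geq1$ is an integer, and
$\varphi:R\to\KK[t,y_1,\ldots,y_n]$ is a $\KK$-algebra homomorphism with
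\begin{equation}\label{phi}
\varphi(I)\subseteq(t^L,y_1,\ldots,y_n).
\end{equation}

\begin{lemma}\label{Frob}
If $0\neq H\in\varphi(I^{(k)})A$ and $\nu(H)=(a,b_1,\ldots,b_n)$, then
$$\max\{a/L,b_1,\ldots,b_n\}\geq k/h.$$
\end{lemma}

\begin{proof}
After multiplying by a unit of $V$, we have $H=\sum_i G_i\varphi(f_i)$ with
$G_i\in\KK[t,y]$ and $f_i\in I^{(k)}$. Let $J$ be generated by $h$ general
$\KK$-linear combinations of generators of $I$. Then $JR_P$ is a reduction of $IR_P$
for each $P\in\Ass(R/I)$, because $\dim R_P\leq h$. So there are an integer $n_0$
and a nonzerodivisor $u$ on $R/I$ such that
\begin{equation}\label{data}
J\subseteq I,\qquad uI^{n_0+1}\subseteq JI^{n_0},\qquad uf_i\in I^k\ \text{ for all } i.
\end{equation}

Suppose $\KK$ has characteristic $p>0$. Let $q$ be a power of $p$ and let
$j=\lceil (hq+n_0)/k\rceil$. By \eqref{data}, a power of $u$ multiplies any product
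of $j$ of the $f_i$ into $J^{hq}\subseteq J^{[q]}\subseteq I^{[q]}$. Since Frobenius
is flat on $R$, $u$ is a nonzerodivisor on $R/I^{[q]}$. Hence these products lie in
$I^{[q]}$, and so $H^j\in(t^{Lq},y_1^q,\ldots,y_n^q)$ by \eqref{phi}. The monomial
$t^{ja}y^{jb}$ occurs in $H^j$, so $j\max\{a/L,b_1,\ldots,b_n\}\geq q$. Now let
$q\to\infty$. This paragraph does not require $\KK$ to be algebraically closed.

Suppose $\KK$ has characteristic $0$. Take a finitely generated subring
$D\subset\KK$ over which generators of $I$ and $J$, the map $\varphi$, the polynomials
$u,f_i,G_i$, and the containments \eqref{phi} and \eqref{data} are all defined, and
in which the coefficient of $t^ay^b$ in $H$ is a unit. Let $I_D\subset R_D$ be the
resulting model of $I\subset R$. By generic freeness we may assume that
$R_D/I_D$ and $R_D/(I_D,u)$ are free over $D$. Then $R_D/I_D$ embeds in $R/I$, so
$$0\to R_D/I_D\xrightarrow{\ u\ }R_D/I_D\to R_D/(I_D,u)\to0$$
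is exact, and it remains exact modulo a maximal ideal of $D$. This reduction
preserves \eqref{phi}, \eqref{data} and $\nu(H)$, so the previous paragraph applies.
\end{proof}

The next lemma adapts the convexity argument which \cite{dFEM} uses to compare
multiplicities with log canonical thresholds.

\begin{lemma}\label{Conv}
Let $c=n+1\geq2$, and suppose for some real number $E>0$ that
$$\dim_\KK A/\varphi(I^{(k)})A\leq E\frac{k^c}{c!}+O(k^{c-1}).$$
Then there is a real number $\omega>0$ such that
$$\omega L+\frac{c-1}{(\omega E)^{1/(c-1)}}\leq h,$$
and such that $\omega\cdot\ord(\varphi(f)|_{y=0})\geq m$ for all $m\geq 1$ and all $f\in I^{(m)}$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\mathbb R^c$ be the set of all $\nu(H)/k$ with $k\geq1$ and
$0\neq H\in\varphi(I^{(k)})A$. Since $\nu$ is additive and
$I^{(k)}I^{(k')}\subseteq I^{(k+k')}$, the set $\Sigma$ is closed under rational
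convex combinations. Its closure is therefore convex. By Lemma \ref{Frob}, the closure
misses the open convex set
$$U=\{(a,b)\in\mathbb R^c: a<L/h,\ b_i<1/h\text{ for all }i\}.$$
Choose a nonzero linear function $\lambda(a,b)=\omega a+\sum_i\omega_ib_i$ with
$\sup_U\lambda\leq\inf_\Sigma\lambda$. Its coefficients are nonnegative, since it is
bounded above on $U$. After scaling we have
$$\omega L+\omega_1+\cdots+\omega_n=h\qquad\text{and}\qquad \lambda\geq1\text{ on }\Sigma.$$
If $f\in I^{(m)}$ and $\varphi(f)|_{y=0}\neq0$, then
$\nu(\varphi(f))=(\ord(\varphi(f)|_{y=0}),0)$, which gives the last assertion.

For a nonzero linear combination $H$ of monomials, $\nu(H)$ is the exponent of one
of them. Hence the monomials $t^ay^b$ with $\lambda(a,b)<k$ are linearly independent
modulo $\varphi(I^{(k)})A$. So they are finite in number, and all coefficients of
$\lambda$ are positive. Their number is at least the volume
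$k^c/(c!\,\omega\omega_1\cdots\omega_n)$ of the simplex they lie in.
Thus $\omega_1\cdots\omega_n\geq1/(\omega E)$, and the inequality of arithmetic and
geometric means gives $\omega_1+\cdots+\omega_n\geq n(\omega E)^{-1/n}$.
\end{proof}

\begin{theorem}\label{MT}
Let $I\subset\KK[\PP^N]$ be a nontrivial homogeneous ideal with $h=h_I\geq2$, generated in
degrees at most $d$. Let $\epsilon$ be any one of the following numbers:
\begin{enumerate}
\item[(a)] $\epsilon=1/(hd^2)$;
\item[(b)] $\epsilon=(c-1)/(hd^c)^{1/(c-1)}$, if $2\leq c\leq h$ and $I$ has height at least $c$;
\item[(c)] $\epsilon=(N-1)/e(I)^{1/(N-1)}$, if $I$ is the saturated ideal of a zero-dimensional scheme.
\end{enumerate}
Then $I^{(m)}\subseteq\overline{I^r}$ whenever $m\geq(h-\epsilon)r$, and
$$\rh(I)\leq h-\epsilon,\qquad \rho(I)\leq h-\frac{\epsilon}{hN+1}.$$
\end{theorem}

\begin{proof}
We first deduce the two bounds from the containment. The bound on $\rh(I)$ follows
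from \eqref{DFMSeq}. Suppose $I^{(m)}\not\subseteq I^r$, and put $s=hr-m$. Then
$s\geq1$ by \eqref{ELSHH}, and $m<(h-\epsilon)(r+N)$ by \eqref{BS}. Hence
$\epsilon r<s+hN\leq(hN+1)s$, which gives the bound on $\rho(I)$.

Next we make some reductions. In each case $h-\epsilon\geq1$. If $M$ is an associated prime of
$I$, then $I^{(m)}=I^m$ and there is nothing to prove. So assume that all associated
primes have height at most $h$. Write $I=gI'$, where $g$ is the greatest common divisor of the
elements of $I$. The associated primes of $I$ are those of $(g)$ together with those of $I'$.
So $I'$ has height at least $2$, $h_{I'}=h$, and $I^{(m)}\subseteq g^mI'^{(m)}$.
Thus case (a) for $I$ follows from case (b) for $I'$ with $c=2$. We treat (b) and (c)
together, putting $c=N$ in case (c).

We may extend the ground field. This does not change $d$, $e(I)$ or the heights of the
associated primes, it maps symbolic powers into symbolic powers, and integral closures contract.
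So let $\KK$ be algebraically closed, let $0\neq f\in I^{(m)}$, and let $v$ be a Rees
valuation of $I$. Put $L=v(I)\geq 1$ and $w=v(f)/m$. We must show that
\begin{equation}\label{goal}
L\leq(h-\epsilon)w.
\end{equation}
The completion of the valuation ring of $v$ is $\KK'[[t]]$ for a field $\KK'\supseteq\KK$.
Replace $\KK$ by the algebraic closure of $\KK'$, and truncate the images of the $x_i$
at a high power of $t$. This gives $\gamma\in\KK[t]^{N+1}$ with
$$\min_{g\in I}\ord g(\gamma)=L\qquad\text{and}\qquad\ord f(\gamma)=mw.$$

We now choose ideals $J_k\subseteq I^{(k)}$. In case (b), let $g_1$ be a homogeneous
generator of $I$ of degree at most $d$ with $\ord g_1(\gamma)=L$. Extend it to a regular
sequence $g_1,\ldots,g_c$ by general elements of $I_d$, and put
$J_k=(g_1,\ldots,g_c)^k$ and $e=d^c$. In case (c), put $J_k=I^{(k)}$ and $e=e(I)$.
In both cases the rings $R/J_k$ are Cohen--Macaulay of codimension $c$, the $J_k$
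all have the same zero set $X$ in affine space, and
$$\deg J_k\leq e\frac{k^c}{c!}+O(k^{c-1}).$$
Choose coordinates so that the rings $R/J_k$ are finite over
$\KK[x_0,x_{c+1},\ldots,x_N]$. Then $R/J_k$ is free of rank $\deg J_k$ over this subring.
Define $\psi:R\to\KK[t,y_1,\ldots,y_c]$ by $\psi(x_i)=\gamma_i+y_i$ for
$1\leq i\leq c$, and $\psi(x_i)=\gamma_i$ otherwise. By base change,
$$C_k=V[y_1,\ldots,y_c]/(\psi(J_k))$$
is a free $V$-module of rank $\deg J_k$.

Extend $\ord$ to an algebraic closure $\Omega$ of $\KK(t)$. The $\Omega$-points of $C_k$ form
a finite subset of $\Omega^c$ which does not depend on $k$. Let $p$ be one of them, and let
$\ord p$ be the least order of its coordinates. These are integral over $V$, so
$\ord p\geq0$. Adding $p$ to the coordinates $1,\ldots,c$ of $\gamma$ gives a point
$\gamma+p$ of $X$. We claim that
\begin{equation}\label{dist}
\ord p\leq\delta,\qquad\text{where $\delta=L$ in case (b) and $\delta=w$ in case (c).}
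\end{equation}
In case (b) we have $g_1(\gamma+p)=0$, so $L=\ord(g_1(\gamma)-g_1(\gamma+p))\geq\ord p$.
In case (c), $\gamma+p$ is a zero of an associated prime $P$ of $I$, and $P$ is generated
by linear forms. Each of these has order at least $\ord p$ at $\gamma$, and
$f\in P^m$. So $mw\geq m\ord p$. This proves \eqref{dist}. Note that $\delta>0$, since
$f\in\sqrt I$.

After a general linear change of $x_1,\ldots,x_c$, the last coordinate $p_c$ of each of
the finitely many points $p$ has order $\ord p$. The eigenvalues of multiplication by $y_c$
on $C_k$ are the $p_c$. Therefore
$$\dim_\KK C_k/y_cC_k=\ord\det(y_c:C_k\to C_k)\leq\delta\deg J_k.$$
Let $\varphi$ be obtained from $\psi$ by setting $y_c=0$. Then \eqref{phi} holds with $n=c-1$,
and Lemma \ref{Conv} applies with $E=e\delta$. It gives $\omega>0$ with
\begin{equation}\label{key}
\omega w\geq1\qquad\text{and}\qquad \omega L+\frac{c-1}{(e\omega\delta)^{1/(c-1)}}\leq h.
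\end{equation}

In case (b) we have $\omega\delta=\omega L\leq h$, so \eqref{key} gives
$L/w\leq\omega L\leq h-\epsilon$. In case (c) we may assume $L/w\geq1$.
With $\theta=\omega w\geq1$, the second inequality in \eqref{key} reads
$$\theta\frac Lw+\epsilon\,\theta^{-1/(N-1)}\leq N.$$
Since $\epsilon\leq N-1$, the left side is a nondecreasing function of $\theta\geq1$.
Hence $L/w+\epsilon\leq N=h$. This proves \eqref{goal} in both cases.
\end{proof}

We turn to the minimal value. Let $\ell(I)$ be the analytic spread of $IR_M$.
By \cite[Theorem 2.4]{HKZ}, $\rh(I(Z))=1$ implies $\ell(I(Z))=N$, and the converse
holds for reduced $Z$. We prove the converse in general. For $N=2$ the
argument is close to those of \cite{Hu}.

\begin{theorem}\label{MinT}
Let $I=I(Z)$ for a fat point scheme $Z\subset\PP^N$, $N\geq2$. Then $\rh(I)=1$ if and only if
$\ell(I)=N$, and in that case
$$I^{(r+N-2)}\subseteq I^r\quad\text{for all } r\geq1.$$
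In particular, $\rh(I)=1$ implies $I^{(r)}=I^r$ for all $r$ if $N=2$, and it implies $\rho(I)=1$ if $N\leq 3$.
\end{theorem}

\begin{proof}
It suffices to derive the containment from $\ell(I)=N$, since the containment implies
$\rh(I)=1$. We may assume that $\KK$ is infinite, and we may localize at $M$. Then $I$ has a
reduction $J$ generated by $N$ elements, which form a regular sequence. For $r\geq 2$ the ring $R/J^{r-1}$
is Cohen--Macaulay, and $J^{r-1}/J^{r-1}I$ is a free $R/I$-module. So every associated
prime of $J^{r-1}I$ is a minimal prime $P$ of $I$, and we can check
$I^{(r+N-2)}\subseteq J^{r-1}I$ in the rings $R_P$.

In $R_P$ we have $I=P^\mu$ for some $\mu$. As $J$ is a reduction, the classes of its generators
in $P^\mu/P^{\mu+1}$ form a system of parameters of the associated graded ring of $R_P$.
This is a polynomial ring in $N$ variables, so these classes generate everything in degrees
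above $N(\mu-1)$. By Nakayama's Lemma, $P^j=JP^{j-\mu}$ for $j\geq N\mu$. Hence
$P^{(r+N-2)\mu}=J^{r-1}P^{(N-1)\mu}\subseteq J^{r-1}I$.
\end{proof}

\section{Grifo's Conjecture}

Harbourne's containment is $I^{(hr-h+1)}\subseteq I^r$. Grifo \cite{G} conjectured that
it holds for $r\gg0$ when $I$ is radical, and this was proved in \cite{BHM}.
The case of fat points was raised in \cite[Remark 3.2]{HKZ}. Theorem \ref{MT} settles it
for all homogeneous ideals, with an explicit threshold. (If $h=1$, all powers of $I$ are symbolic.)

\begin{corollary}\label{Eff}
With $I$ and $\epsilon$ as in Theorem \ref{MT}, we have $I^{(hr-h+1)}\subseteq I^r$ for all
$r\geq h(N+1)/\epsilon$. In particular this holds for all $r\geq h^2(N+1)d^2$.
\end{corollary}

\begin{proof}
For such $r$ we have $hr-h+1\geq(h-\epsilon)(r+N)$. Apply Theorem \ref{MT} and \eqref{BS}.
\end{proof}

One would like a threshold which depends only on $N$. There are failures of Harbourne's containment
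for large $r$ in positive characteristic \cite{HS}. Over $\CC$, the failures we know of in the
literature, starting with \cite{DST}, all have $r=2$. We show that there are failures for all $r$.
As in \cite{HS}, we delete one point from a special configuration. Here the configuration is
the zero scheme of a section of a vector bundle.

\begin{theorem}\label{Harb}
Let $\KK=\CC$, $N\geq2$ and $r_0\geq2$. There is a reduced finite set $Z\subset\PP^N$ such that
$$I(Z)^{(Nr-N+1)}\not\subseteq I(Z)^r\qquad\text{for all } 2\leq r\leq r_0.$$
In particular, for points in $\PP^2$ the exponent $2r$ in \eqref{ELSHH} is optimal for each $r\geq2$.
\end{theorem}

\begin{proof}
Let $\mathcal V$ be the cokernel of the map $\OO(-N-1)\to\OO^{N+1}$ given by
$(x_0^{N+1},\ldots,x_N^{N+1})$. It is a globally generated bundle of rank $N$ with determinant
$\OO(N+1)$. Let $\mathcal E=\mathcal V(b)$ with $b\gg0$. A general section of $\mathcal E$
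vanishes on a reduced set $\Gamma$ of $c_N(\mathcal E)=\sum_{i=0}^N b^{N-i}(N+1)^i$ points.
Pick $Q\in\Gamma$ and let $Z=\Gamma\setminus\{Q\}$.

The Cayley--Bacharach theorem of Griffiths and Harris \cite{GH} says that a section of
$\omega_{\PP^N}\otimes\det\mathcal E$ which vanishes at all but one point of such a zero
scheme vanishes at the remaining point. Here $\omega_{\PP^N}\otimes\det\mathcal E=\OO(Nb)$.
So $\alpha_Q(I(Z))\geq Nb+1$, and by \eqref{alphaQ},
\begin{equation}\label{CB}
\alpha_Q(I(Z)^r)\geq Nrb+r.
\end{equation}

Fix $r$ with $2\leq r\leq r_0$. Put $m=Nr-N+1$ and $D=Nrb+1$. We claim that
\begin{equation}\label{van}
H^i\big(\textstyle\bigwedge^i\mathcal E^*\otimes\Sym^j\mathcal E^*\otimes\OO(D)\big)=0
\qquad\text{for } 1\leq i\leq N,\ 0\leq j\leq m-1.
\end{equation}
The bundle here is $\bigwedge^i\mathcal V^*\otimes\Sym^j\mathcal V^*$ twisted by
$(Nr-i-j)b+1$. If $i+j<Nr$, then \eqref{van} holds by Serre vanishing, since $b\gg0$ and
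there are finitely many triples $(r,i,j)$. The remaining case is $i=N$, $j=m-1$, where the
bundle is $\omega_{\PP^N}\otimes\Sym^j\mathcal V^*\otimes\OO(1)$. In characteristic $0$ the dual of
$\Sym^j\mathcal V^*$ is $\Sym^j\mathcal V$. So by Serre duality we need
$H^0(\Sym^j\mathcal V\otimes\OO(-1))=0$. Since $N\geq2$, this follows from the exact sequence
$$0\to\Sym^{j-1}(\CC^{N+1})\otimes\OO(-N-1)\to\Sym^j(\CC^{N+1})\otimes\OO\to\Sym^j\mathcal V\to0.$$

Let $\mathcal I$ be the ideal sheaf of $\Gamma$. By \eqref{van} and the Koszul resolution of
$\mathcal I$, we have $H^1(\mathcal I\otimes\Sym^j\mathcal E^*\otimes\OO(D))=0$ for $j<m$.
The section gives a map $\Sym^j\mathcal E^*\to\mathcal I^j$, which identifies
$\Sym^j\mathcal E^*|_\Gamma$ with $\mathcal I^j/\mathcal I^{j+1}$. Hence
$H^0(\mathcal I^j(D))\to H^0((\mathcal I^j/\mathcal I^{j+1})(D))$ is onto for each $j<m$,
and so $R_D\to H^0((\OO/\mathcal I^m)(D))$ is onto. Thus there is a form
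$f\in I(Z)^{(m)}$ of degree $Nrb+1$ with $f(Q)\neq0$. By \eqref{CB}, $f\notin I(Z)^r$.
\end{proof}

Another form of \eqref{ELSHH} is $I^{(r(m+N-1))}\subseteq(I^{(m)})^r$, for the ideal $I$ of
a finite set of points. Harbourne and Huneke \cite[Question 4.2.3]{HaHu} asked whether in fact
\begin{equation}\label{HHQ}
I^{(r(m+N-1))}\subseteq M^{r(N-1)}(I^{(m)})^r.
\end{equation}
This is \cite[(3.1)]{HKZ}. In characteristic $0$, it holds with $M^r$ in place of
$M^{r(N-1)}$ \cite[Theorem 1.5]{BHM}, and so it is true for $N=2$. Its numerical consequence,
Demailly's conjecture, is true for all $N$ \cite{HaSi}. Nevertheless, \eqref{HHQ} is false in general,
even for $r\gg0$. We have not tried to minimize $N$.

\begin{theorem}\label{HHT}
Let $\KK=\CC$ and $N\geq6000$. There are a reduced finite set $Z\subset\PP^N$ and an integer
$m\geq1$ such that \eqref{HHQ} fails for $I=I(Z)$ and all $r\gg0$.
\end{theorem}

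\begin{proof}
For a nonzero form $g$ on a vector space and a vector $p$, let $\deg_pg$ be the degree of $g(x+\tau p)$
in $\tau$. Equivalently, it is the largest $k$ with $\partial_p^kg\neq0$. For $p\neq0$ the
multiplicity of $g$ at the point $[p]$ is $\deg g-\deg_pg$. The function $\deg_p$ is additive
on products, and $\deg_{p+p'}g\leq\deg_pg+\deg_{p'}g$. Moreover, if $p_1,\ldots,p_s$ are
pairwise independent vectors in a two-dimensional subspace containing $p$, and $s\geq 2$, then
\begin{equation}\label{line}
\deg_pg\leq\frac s{s-1}\max_j\deg_{p_j}g.
\end{equation}
To see this, regard $g$ as a polynomial in the two coordinates of the subspace, with coefficients
in the other variables, and let $k\geq\deg_pg$ be its degree. Its part of degree $k$ is a binary form with a
zero of order at least $k-\deg_{p_j}g$ at $p_j$. So $\sum_j(k-\deg_{p_j}g)\leq k$, which gives \eqref{line}.

We now construct $Z$. Let $n$ be the odd number among $N-307$ and $N-308$.
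Let $W_0=\Lambda\oplus\CC^4\oplus U$, where $\dim\Lambda=2$ and $\dim U=n+2$.
Choose the following data.
\begin{itemize}
\item Pairwise independent linear forms $u_1,\ldots,u_4$ on $\Lambda$, vectors
$a_i\in\Lambda$ with $u_i(a_i)=0$ and $\prod_{k\neq i}u_k(a_i)=1$, and a vector $Q\in\Lambda$ at
which no $u_i$ vanishes.
\item A basis $b_1,\ldots,b_4$ of $\CC^4$, with dual coordinates $z_1,\ldots,z_4$.
\item Linear forms $\xi_1,\ldots,\xi_{2n+2}$ on $U$, any $n+2$ of them independent, and
$v\in U$ with $\xi_j(v)=1$ for all $j$.
\end{itemize}
For each set $S$ of $n+1$ indices, let $v_S\in U$ span the common kernel of the $\xi_j$ with $j\in S$.
Let $T$ be the set of the $100$ vectors
$$\tau a_i+b_i+\tau^3v,\qquad 1\leq i\leq4,\quad\tau=1,\ldots,25.$$
Each of the quartics
$$F_j=u_1u_2u_3u_4-\xi_j\sum_{k=1}^4u_kz_k^2
=u_i\Big(\prod_{k\neq i}u_k-\xi_jz_i^2\Big)-\xi_j\sum_{k\neq i}u_kz_k^2$$
is singular at every $p\in T$, as the second expression shows. So $\deg_pF_j\leq2$.

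Enlarge $W_0$ to a space $W$ of dimension $N+1$ by adding three basis vectors
$p^1,p^2,p^3$ for each $p\in T$, and one more basis vector if $n=N-308$.
Put $p^4=p-p^1-p^2-p^3$. Let $Z\subset\PP(W)=\PP^N$ consist of all the points $[v_S]$ and $[p^k]$.
Put
$$D=8n+7-N\geq7n-301\qquad\text{and}\qquad m=D-n.$$

We claim that $\alpha_Q(I^{(m)})\geq D+1$. If not, there is a form $g\in I^{(m)}$ of degree
$D$ with $g(Q)\neq0$. It has $\deg_{v_S}g\leq n$ and $\deg_{p^k}g\leq n$, and hence
$\deg_pg\leq4n$ for $p\in T$. The product $\prod_{j\notin S}\xi_j$ vanishes at $v_{S'}$ exactly
when $S'\neq S$. So the $\binom{2n+2}{n+1}$ powers $v_S^{n+1}$ are independent, and therefore
form a basis of $\Sym^{n+1}U$. It follows that $\partial_v^{n+1}g=0$, that is, $\deg_vg\leq n$.
Hence $\deg_{\tau a_i+b_i}g\leq5n$ for $\tau=1,\ldots,25$. Applying \eqref{line} first in the span of
$a_i$ and $b_i$, and then in $\Lambda$, gives
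$$D=\deg_Qg\leq\frac43\cdot\frac{25}{24}\cdot5n=7n-\frac n{18}.$$
This is impossible since $n>18\cdot301$, and the claim follows. By \eqref{alphaQ},
\begin{equation}\label{low}
\alpha_Q\big(M^{r(N-1)}(I^{(m)})^r\big)\geq r(D+N).
\end{equation}

For $1\leq k\leq4$ there is a linear map $\pi_k:W\to W_0$ which is the identity on $W_0$, and which
for each $p\in T$ sends $p^k$ to $p$ and sends $p^{k'}$ to $0$ for $k'\neq k$. Divide the indices
$1,\ldots,2n+2$ into four groups of size $(n+1)/2$, let $k(j)$ be the group containing $j$, and put
$$\Phi=\prod_{j=1}^{2n+2}F_j\circ\pi_{k(j)}.$$
Then $\Phi(Q)\neq0$ and $\deg\Phi=8n+8=D+N+1$. Only the factors in group $k$ contribute to
$\deg_{p^k}\Phi$, each by at most $2$. Only the factors with $j\notin S$ contribute to
$\deg_{v_S}\Phi$, each by $1$. So all these degrees are at most $n+1$, and
$\Phi\in I^{(m+N)}$. Hence $f_r=\Phi^{\lceil r(m+N-1)/(m+N)\rceil}$ lies in $I^{(r(m+N-1))}$,
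it does not vanish at $Q$, and
$$\lim_{r\to\infty}\frac{\deg f_r}r=D+N+1-\frac{D+N+1}{m+N}<D+N.$$
By \eqref{low}, $f_r\notin M^{r(N-1)}(I^{(m)})^r$ for $r\gg0$.
\end{proof}

\section{Examples and questions}

In this section $\KK=\CC$. The first two examples show that the exponents in
Theorem \ref{MT}(a) and (c) are optimal.

\begin{example}\label{ExPts}
Let $N\geq2$ and $n\geq3$, and use coordinates $x,s,y_1,\ldots,y_{N-1}$ on $\PP^N$.
Let $I$ be the saturated ideal of the scheme supported at $(1:0:\cdots:0)$ which is given in the
chart $x=1$ by
$$\mathfrak q=(s-y_1^{n-1}-\cdots-y_{N-1}^{n-1},\ y_1^n,\ldots,y_{N-1}^n).$$
Then $e(I)=n^{N-1}$. Every valuation $v$ which is nonnegative on the coordinate ring of the chart has
$v(s)\geq\frac{n-1}nv(\mathfrak q)$. So $s^{nj}\in\overline{\mathfrak q^{(n-1)j}}$, and \eqref{BS} gives
\begin{equation}\label{spow}
s^{nj}\in I^{((n-1)j-N)}\qquad\text{for } j\gg0.
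\end{equation}
On the other hand, $s^{N-1}\equiv(N-1)!\,(y_1\cdots y_{N-1})^{n-1}\not\equiv0$ modulo $\mathfrak q$.
The ideal $I$ is also homogeneous for the weights $0,n-1,1,\ldots,1$ on the variables, and $s^k$ is the
only monomial of degree $k$ and weight $k(n-1)$. So if $s^k$ occurs in an element of $I$, then
$s^k\in I$, and $k\geq N$. Thus setting $x=y_1=\cdots=y_{N-1}=0$ maps $I$ into $(s^N)$, and
$s^{nj}\notin\overline{I^r}$ for $Nr>nj$. Letting $j\to\infty$ in \eqref{DFMSeq}, and using
Theorem \ref{MT}(c), we get
$$N-\frac N{e(I)^{1/(N-1)}}\leq\rh(I)\leq N-\frac{N-1}{e(I)^{1/(N-1)}}.$$
\end{example}

\begin{example}\label{ExDeg}
Let $d\geq3$ and $n=d^2-d+1$. In $\CC[u,x,y,z]$ put $s=zu^{d-2}-y^{d-1}$ and
$$I=(sy,\ sz,\ sx-z^d).$$
This ideal is generated in degree $d$, and its radical is $P=(y,z)$. Writing $sx-z^d=yb-za$, we see that it
is the ideal of maximal minors of $\left(\begin{smallmatrix}y&z&0\\a&b&s\end{smallmatrix}\right)$.
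So $R/I$ is Cohen--Macaulay, $I$ is $P$-primary, and $h=2$. We have
$u^{d(d-2)}z^d=(s+y^{d-1})^d\equiv y^{n-1}$ modulo $sP$. Hence $I$ contains $s'-y^{n-1}$ and $y^n$,
where $s'=u^{d(d-2)}xs$ is a unit multiple of $s$ in $R_P$. As in \eqref{spow},
$s^{nj}\in I^{((n-1)j-2)}$. Setting $(u,x,y,z)=(1,0,0,t)$ maps $s$ to $t$ and $I$ to $(t^2)$, so
$s^{nj}\notin\overline{I^r}$ for $2r>nj$. Therefore
$$2-\frac2{d^2-d+1}\leq\rh(I)\leq2-\frac1{2d^2}.$$
\end{example}

\begin{question}
Does every zero-dimensional scheme in $\PP^2$ with $e(I)\geq2$ satisfy $\rh(I)\leq2-2/e(I)$?
Does the bound $h-\epsilon$ of Theorem \ref{MT} hold for $\rho(I)$ as well?
\end{question}

The next example shows that $\rh(I(Z))=1$ does not imply $\rho(I(Z))=1$, which answers
\cite[Question 4.4]{HKZ}. Sums of ideals in disjoint sets of variables were used in \cite{JKM} to raise
the resurgence above $1$. We use a version of this construction which stays within the class of fat points.

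\begin{example}\label{ExMin}
Let $Y\subset\PP^2$ be the set of $12$ triple points of the nine lines defined by
$F=(x^3-y^3)(y^3-z^3)(z^3-x^3)$. Each line contains four points of $Y$, and $J=I(Y)$ is
generated by three quartics \cite{DST}. A general quartic $g\in J$ contains none of the lines, so
it meets each of them transversally, exactly in those four points.

Choose coordinates $x_0,x_1,x_2$ with $x_0\neq0$ on $Y$. A form in $(J^{(2)})_7$ or $(J^{(3)})_8$
contains all nine lines by B\'ezout's Theorem, so both spaces are zero. Thus $(J^{(2)})_8$,
which has dimension at least $45-36=9$, maps injectively modulo $x_0$, while $(J^2+J^{(3)})_8$ has
dimension at most $6$. So some form $\sigma\in J^{(2)}$ has nonzero image in
$$B=\CC[x_0,x_1,x_2]/\big((x_0)+J^2+J^{(3)}\big).$$

Let $R=\CC[\PP^{18}]$ be the tensor product over $\CC[x_0]$ of nine copies of $\CC[x_0,x_1,x_2]$,
and write $J_i,F_i,g_i,\sigma_i$ for the copies of $J,F,g,\sigma$. Let $X=Y^9$, viewed in the chart
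$x_0=1$, and let $I=I(3X)$. The $18$ forms $F_i,g_i^3$ define a complete intersection supported on $X$.
At each point of $X$ their initial forms are a regular sequence of cubics. The integral closure of a complete
intersection has no embedded primes \cite[Theorem 5.4.1]{SH}, so these forms generate a reduction of $I$.
Thus $\ell(I)=18$, and $\rh(I)=1$ by Theorem \ref{MinT}.

Next we check that
\begin{equation}\label{binom}
I=\sum_{n_1+\cdots+n_9=3}J_1^{(n_1)}\cdots J_9^{(n_9)}.
\end{equation}
The two sides agree in the chart $x_0=1$. The modules $J^{(j)}/J^{(j+1)}$ are finite and torsion free over
$\CC[x_0]$, hence free, so the filtration $J^{(0)}\supset J\supset J^{(2)}\supset J^{(3)}$ splits over $\CC[x_0]$.
The quotient of $R$ by the right side of \eqref{binom} is then a direct sum of tensor products of these free
modules. So $x_0$ is a nonzerodivisor modulo both sides, which proves \eqref{binom}.

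Let $\mathfrak n$ be the image of $J_1+\cdots+J_9$ under the surjection $R\to B^{\otimes9}$.
Each $J_i^2$ maps to zero, so $\mathfrak n^{10}=0$. Each $J_i^{(3)}$ maps to zero, so $I$ maps into
$\mathfrak n^2$ by \eqref{binom}. Thus $I^5$ maps to zero. But $\sigma_1\cdots\sigma_9$ lies in
$I(18X)=I^{(6)}$ and has nonzero image. Hence
$$\rh(I)=1\qquad\text{and}\qquad\rho(I)\geq6/5.$$
The same holds for the fat point scheme $3X$ in $\PP^N\supset\PP^{18}$ for any $N>18$: add the cubes of
the new variables to the reduction, and send the new variables to zero in $B^{\otimes9}$.
Since $\rh(I)=1$ gives $I^{(6)}=\overline{I^6}$ by \cite[Theorem 2.4]{HKZ}, we also have
$\overline{I^6}\not\subseteq I^5$. So the integral closure resurgence of a fat point ideal can exceed $1$,
which answers \cite[Question 4.6]{HKZ}.
\end{example}

\begin{question}
What is the least $N$ for which some fat point scheme $Z\subset\PP^N$ has $\rh(I(Z))=1<\rho(I(Z))$?
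By Theorem \ref{MinT} and Example \ref{ExMin}, it lies between $4$ and $18$.
\end{question}

Theorem \ref{Harb} shows that \eqref{ELSHH} is optimal for each $r\geq 2$ only when $N=2$. Also, the proof of
Theorem \ref{HHT} needs $m$ to be large, so it does not decide \cite[Conjecture 2.1]{HaHu},
which for reduced points is the case $m=1$ of \eqref{HHQ}.

\begin{question}
Let $N\geq3$ and let $I$ be the ideal of a finite set of points in $\PP^N$.
Must $I^{(Nr-1)}\subseteq I^r$ hold? Must \eqref{HHQ} hold for $m=1$?
\end{question}

\end{document}
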